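\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of non-explosion for the stochastic heat equation with superlinear reaction term and critical multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Salins on global solutions to the stochastic heat equation whose reaction term is superlinear and whose noise coefficient grows at most like $|u|^{3/2}$. Both sets of assumptions in that theorem are covered. The proof works directly with the signed solution. It needs no comparison principle, no singular drift, and no iteration over the levels of the supremum norm. These are replaced by two applications of one elementary estimate for a damped stochastic convolution.
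\end{abstract}

\section{Introduction}

We give a new proof of global existence for
\begin{equation}\label{eq:SPDE}
\frac{\partial u}{\partial t}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x)
\end{equation}
when $b$ and $\sigma$ may both be superlinear. Here $x\in D=[-\pi,\pi]$, the boundary conditions are periodic, $\dot W$ is space-time white noise, and the initial datum $u_0$ is continuous and periodic (see Remark \ref{rem:data} for other data).

For $b\equiv0$, Mueller showed that growth of $\sigma$ with an exponent below $3/2$ does not lead to explosion \cite{M91,M98}, while a larger exponent can \cite{M00}. Salins proved non-explosion at the exponent $3/2$ itself \cite{S-crit}, and Salins and Zhang extended his method to higher dimensions \cite{SZ25}. For $\sigma$ bounded above and away from zero and $b$ positive and increasing, explosion is decided by the Osgood integral $\int^\infty dr/b(r)$ \cite{BG,FN}. Dalang, Khoshnevisan and Zhang obtained global solutions for $b(r)=O(|r|\log|r|)$ and $\sigma(r)=o(|r|(\log|r|)^{1/4})$ \cite{DKZ}.

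Salins \cite{S-main} then combined a superlinear reaction term with the full range of noise growth, and it is his theorem that we reprove. Complementary explosion results have since appeared in \cite{JO,SZ26}.

\begin{assumption}\label{assum}
The functions $b,\sigma:\R\to\R$ are locally Lipschitz, there is $C>0$ with $\sigma^2(r)\le C(1+|r|^3)$ for all $r$, and one of the following holds.
\begin{enumerate}
\item[(a)] For some $\theta>0$, some nondecreasing $h:[0,\infty)\to[0,\infty)$, and all $r\in\R$,
\begin{equation}\label{eq:a}
|b(r)|\le\theta(1+|r|)+h(|r|),\qquad
\Big(\frac1{2\pi}+|r|\Big)h(|r|)\le\frac{\sigma^2(r)}{4\pi}.
\end{equation}
\item[(b)] For some $c>0$, some $\gamma\in(1/2,1)$, some nondecreasing convex $h:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$, and all $r\in\R$,
\begin{equation}\label{eq:b1}
|b(r)|\le h(|r|),\qquad \sigma^2(r)\ge c|r|^{2\gamma},
\end{equation}
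and moreover
\begin{equation}\label{eq:b2}
\int_1^\infty\frac{dr}{h(r)}=\infty,\qquad \lim_{r\to\infty}\frac{h(r^2)}{r^{2\gamma+1}}=0.
\end{equation}
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{S-main}, except that in case (a) that paper also requires $h$ to be positive and convex with $hh''\le2(h')^2$. We do not need these extra conditions. In both cases,
\begin{equation}\label{eq:growth}
|b(r)|\le C(1+r^2),\qquad \sigma^2(r)\le C(1+|r|^3).
\end{equation}

\begin{theorem}[Salins \cite{S-main}]\label{thm:main}
Under Assumption \ref{assum}, equation \eqref{eq:SPDE} has a unique global mild solution.
\end{theorem}

\begin{example}
Case (a) includes $b(r)=\mu|r|^\beta$ and $\sigma(r)=|r|^\alpha$ with $\mu>0$ and $\beta>1$, provided that $\beta+1<2\alpha\le3$, or that $\beta+1=2\alpha\le3$ and $\mu<1/(4\pi)$. Take $h(r)=\mu r^\beta\one_{\{r\ge r_0\}}$ with $r_0$ large. Case (b) includes $b(r)=r\log(1+|r|)$ and $\sigma(r)=(1+r^2)^{\alpha/2}$ for $1/2<\alpha\le3/2$.
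\end{example}

As in \cite{S-crit,S-main}, we first control
\begin{equation}\label{eq:H}
H(t):=|u(t)|_{L^1}+\int_0^t\int_D\sigma^2(u(s,x))\,dx\,ds,
\end{equation}
and then the supremum norm. Each stage is shortened by adding and subtracting $\lambda u$ in the equation for a large $\lambda$.

The difficulty in the first stage is that $u$ changes sign, so that It\^o's formula for $|u|_{L^1}$ has an infinite correction term. In \cite{S-main} this is avoided by trapping $u$ between two auxiliary solutions with singular drift. That requires a comparison principle and Mueller's theorem that the auxiliary solutions do not reach zero \cite{M98}. We instead subtract from $u$ the damped stochastic convolution $z$ of the noise acting on $\{|u|\le4\}$. For large $\lambda$, $|z|\le1$ with high probability. The difference $u-z$ then feels no noise near zero, and the It\^o correction for a smoothed $L^1$ norm vanishes identically. One nonnegative local martingale bounds both terms of $H$, in both cases (a) and (b).

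For the second stage, \cite{S-main} restarts the equation whenever the supremum norm is multiplied or divided by three, and applies the Borel--Cantelli lemma. We instead estimate the probability of reaching the level $n$ in one step, using damping $\lambda$ of order $n^2$. This probability tends to zero by dominated convergence.

To our knowledge these two steps are new, but they build on known ideas. The time scale $n^{-2}$ is Mueller's \cite{M91}. The use of $\iint\sigma^2(u)$ to reach the critical exponent is from \cite{S-crit}, and Lemma \ref{lem:damped} is a damped form of Theorem 1.2 there, proved by the same factorization argument \cite{DPZ,CH}. The Lyapunov functions of Section \ref{S:L1}, and the inequalities behind them, are streamlined from \cite{S-main}. Subtracting a strongly damped convolution is a familiar device \cite{CF}; see \cite{ShZ} for recent estimates on such convolutions. It\^o's formula for convex functionals of regularized solutions is used in \cite{DMP,FP}. Finally, Proposition \ref{prop:criterion} is a continuation criterion in scaling-critical norms. Criteria of this kind are obtained from maximal regularity in \cite{AGV}, and Krylov's $L_p$ theory gives an earlier analytic route to the subcritical case \cite{K}. None of these results is assumed below. We use only existence and uniqueness for Lipschitz coefficients and standard stochastic calculus.

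Section \ref{S:local} sets up the local solution and proves the damped estimate. Section \ref{S:zero} removes the noise near zero, Section \ref{S:L1} bounds $H$, and Section \ref{S:Linfty} completes the proof of Theorem \ref{thm:main}.

\section{Local mild solutions and damping}\label{S:local}

Integrals without limits are over $D$, which we identify with the circle. Constants $C$ may change from line to line but depend only on $b$, $\sigma$ and the data in Assumption \ref{assum}. The periodic heat kernel $G$, with semigroup $S(t)$, satisfies
\begin{equation}\label{eq:kernel}
0\le G(t,x)\le C(1+t^{-1/2}),\qquad\int G(t,x)\,dx=1.
\end{equation}
For $\lambda\ge0$ put $G_\lambda(t,x)=e^{-\lambda t}G(t,x)$, and write
\begin{align*}
(k\star f)(t,x)&=\int_0^t\int k(t-s,x-y)f(s,y)\,dy\,ds,\\
Z_\lambda[\varphi](t,x)&=\int_0^t\int G_\lambda(t-s,x-y)\varphi(s,y)\,W(dy\,ds).
\end{align*}

Let $\zeta$ be a stopping time, let $f,\varphi$ be predictable and bounded on $[0,\zeta]$, and let $v$ be continuous and adapted. Then
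\begin{equation}\label{eq:linear}
\partial_tv=\partial_x^2v+f+\varphi\dot W\quad\text{on }[0,\zeta]
\end{equation}
holds weakly, that is, against smooth periodic test functions of $x$, if and only if
\begin{equation}\label{eq:mild}
v(t)=e^{-\lambda t}S(t)v(0)+\big(G_\lambda\star(f+\lambda v)\big)(t)+Z_\lambda[\varphi\one_{[0,\zeta]}](t),\qquad t\le\zeta.
\end{equation}
This is true for each $\lambda\ge0$. Indeed, \eqref{eq:linear} gives a linear It\^o equation for each Fourier coefficient of $v$, and \eqref{eq:mild} is its variation of constants formula after adding and subtracting $\lambda v$. The case $\lambda=0$ is the definition of a mild solution.

If $b$ and $\sigma$ are frozen outside $[-n,n]$, they become globally Lipschitz, and the equation has a unique continuous mild solution \cite{W,DPZ}. These solutions agree until they leave $[-n,n]$. They therefore define a unique local mild solution $u$ of \eqref{eq:SPDE} on $[0,\tau)$, where
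\[
\tau_n=\inf\{t:|u(t)|_{L^\infty}\ge n\},\qquad\tau=\sup_n\tau_n,
\]
and $n$ ranges over the integers larger than $|u_0|_{L^\infty}$. Theorem \ref{thm:main} is the assertion that $\tau=\infty$ almost surely.

\begin{lemma}\label{lem:damped}
For $\lambda\ge1$ and bounded predictable $\varphi$, the continuous version of $Z_\lambda[\varphi]$ satisfies
\[
\E\sup_{t\ge0,\,x\in D}|Z_\lambda[\varphi](t,x)|^8\le C\lambda^{-1/2}\,\E\int_0^\infty\int\varphi^8\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Let $k_\beta(t,x)=t^{-\beta}G_\lambda(t,x)$, and let $\|\cdot\|_p$ be the norm of $L^p((0,\infty)\times D)$. The semigroup property and the stochastic Fubini theorem give the factorization
\[
Z_\lambda[\varphi]=\frac{\sin(\pi/5)}{\pi}\,k_{4/5}\star U,\qquad
U(t,x)=\int_0^t\int k_{1/5}(t-s,x-y)\varphi(s,y)\,W(dy\,ds).
\]
By the inequalities of H\"older, Burkholder--Davis--Gundy and Young, in this order,
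\begin{align*}
\E\sup|Z_\lambda[\varphi]|^8\le\|k_{4/5}\|_{8/7}^8\,\E\|U\|_8^8
&\le C\|k_{4/5}\|_{8/7}^8\,\E\|k_{1/5}^2\star\varphi^2\|_4^4\\
&\le C\|k_{4/5}\|_{8/7}^8\|k_{1/5}\|_2^8\,\E\|\varphi\|_8^8.
\end{align*}
By \eqref{eq:kernel},
$\|k_\beta\|_p^p\le C\int_0^\infty t^{-\beta p}(1+t^{-(p-1)/2})e^{-\lambda t}dt$.
Hence $\|k_{4/5}\|_{8/7}^{8/7}\le C\lambda^{-1/70}$ and $\|k_{1/5}\|_2^2\le C\lambda^{-1/10}$. The resulting power of $\lambda$ is $-\frac7{70}-\frac4{10}=-\frac12$.
\end{proof}

\section{Removing the noise near zero}\label{S:zero}

Fix $T>0$ and $\lambda\ge1$, and define
\[
z=Z_\lambda\big[\sigma(u)\one_{\{|u|\le4\}}\one_{[0,T\wedge\tau)}\big],\qquad
\rho=T\wedge\inf\{t:|z(t)|_{L^\infty}\ge1\}.
\]
The integrand is bounded by $\sup_{|r|\le4}|\sigma(r)|$, so Lemma \ref{lem:damped} gives
\begin{equation}\label{eq:rho}
\Pro(\rho<T)\le CT\lambda^{-1/2}.
\end{equation}
On $[0,\rho\wedge\tau)$ the field $w=u-z$ satisfies $|w-u|\le1$ and solves
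\begin{equation}\label{eq:w}
\partial_tw=\partial_x^2w+f+\varphi\dot W,\qquad f:=b(u)+\lambda z,\qquad\varphi:=\sigma(u)\one_{\{|u|>4\}}.
\end{equation}
The point of the construction is that
\begin{equation}\label{eq:quiet}
\varphi=0\quad\text{wherever}\quad|w|\le3.
\end{equation}

Choose an even convex $\Phi\in C^2(\R)$ with $\Phi=0$ on $[-1,1]$ and $\Phi'=1$ on $[2,\infty)$, and set
\[
Y(t)=1+\int\Phi(w(t,x))\,dx,\qquad t<\rho\wedge\tau.
\]
Since $(|r|-2)^+\le\Phi(r)\le(|r|-1)^+$, we have $|u|-3\le\Phi(w)\le|u|$. Thus
\begin{equation}\label{eq:Y}
1\le Y\le1+|u|_{L^1}\le Y+6\pi\le20Y.
\end{equation}

\begin{lemma}\label{lem:Ito}
There is a continuous nondecreasing adapted process $A$ such that, for $t<\rho\wedge\tau$,
\begin{equation}\label{eq:Ito}
Y(t)=Y(0)+\int_0^t\int\Phi'(w)f\,dx\,ds+M(t)-A(t),
\end{equation}
where $M(t)=\int_0^t\int\Phi'(w)\varphi\,W(dx\,ds)$ and $\langle M\rangle(t)=\int_0^t\int\varphi^2\,dx\,ds$.
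\end{lemma}

\begin{proof}
The formula for $\langle M\rangle$ holds because $|\Phi'(w)|=1$ wherever $\varphi\ne0$. Define $A$ by \eqref{eq:Ito}. We must show that $A$ is nondecreasing on each interval $[0,\rho\wedge\tau_n]$. On such an interval $w$, $f$ and $\varphi$ are bounded.

Let $\eta_\e$ be a smooth even probability density supported in $[-\e,\e]$, and let $w_\e=\eta_\e*w$ be the convolution in space. By \eqref{eq:w}, $w_\e(\cdot,x)$ is a semimartingale for each $x$. Apply It\^o's formula to $\Phi(w_\e(t,x))$, integrate in $x$, and integrate by parts. With $\psi_\e=\eta_\e*\Phi'(w_\e)$, the result is
\begin{align*}
\int\Phi(w_\e(t))\,dx={}&\int\Phi(w_\e(0))\,dx+\int_0^t\int\psi_\e f\,dx\,ds\\
&+\int_0^t\int\psi_\e\varphi\,W(dx\,ds)-A_\e(t)+J_\e(t),
\end{align*}
where
\[
A_\e(t)=\int_0^t\int\Phi''(w_\e)(\partial_xw_\e)^2\,dx\,ds,\qquad
J_\e(t)=\frac12\int_0^t\int\Phi''(w_\e)\,(\eta_\e^2*\varphi^2)\,dx\,ds.
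\]

Almost surely, $J_\e\equiv0$ for all small $\e$. Indeed, $w$ is uniformly continuous, so for small $\e$ we have $|w(s,y)-w_\e(s,x)|\le1$ whenever $|y-x|\le\e$. If $\Phi''(w_\e(s,x))\ne0$, then $|w_\e(s,x)|\le2$. Hence $|w(s,y)|\le3$ for all such $y$, and $(\eta_\e^2*\varphi^2)(s,x)=0$ by \eqref{eq:quiet}.

As $\e\to0$, we have $w_\e\to w$ and $\psi_\e\to\Phi'(w)$ uniformly, with $|\psi_\e|\le1$. By dominated convergence and Doob's inequality, $A_\e\to A$ in probability, uniformly on $[0,\rho\wedge\tau_n]$. Each $A_\e$ is nondecreasing, so $A$ is too.
\end{proof}

\section{Control of the $L^1$ norm}\label{S:L1}

This section proves that the quantity $H$ in \eqref{eq:H} stays bounded.

\begin{proposition}\label{prop:L1}
Under Assumption \ref{assum}, for each $T>0$,
\[
\sup_{t<T\wedge\tau}H(t)<\infty\quad\text{almost surely.}
\]
\end{proposition}

Conditions (a) and (b) enter only through the following deterministic inequality and through \eqref{eq:growth}.

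\begin{lemma}\label{lem:drift}
There is a nondecreasing $C^1$ function $g:[1,\infty)\to[1,\infty)$ with $\int_1^\infty\frac{dy}{yg(y)}=\infty$ such that, for every $v\in C(D)$ and $1\le y\le1+|v|_{L^1}$,
\begin{equation}\label{eq:drift}
\int|b(v)|\,dx\le\frac1{2y}\int\sigma^2(v)\,dx+(1+|v|_{L^1})\,g(y).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (a).} Let $m=|v|_{L^1}/(2\pi)$. Integrating $(|v|-m)(h(|v|)-h(m))\ge0$ gives Chebyshev's inequality $m\int h(|v|)\,dx\le\int|v|h(|v|)\,dx$. Since $y\le1+2\pi m$, \eqref{eq:a} yields
\[
y\int h(|v|)\,dx\le\int(1+2\pi|v|)h(|v|)\,dx\le\frac12\int\sigma^2(v)\,dx.
\]
So the constant function $g=1+2\pi\theta$ works.

\emph{Case (b).} By \eqref{eq:b2} there is $r_0\ge1$ with $h(r)\le\frac c2r^{\gamma+1/2}$ for $r\ge r_0$. Put $R=r_0y^{1/(\gamma-1/2)}$ and $q(R)=(h(R)-h(0))/R$. By convexity, $q$ is continuous and nondecreasing. Using \eqref{eq:b1} in the first line and convexity in the second,
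\begin{align*}
h(|r|)&\le\frac{c|r|^{2\gamma}}{2y}\le\frac{\sigma^2(r)}{2y}&&\text{if }|r|\ge R,\\
h(|r|)&\le h(0)+|r|\,q(R)&&\text{if }|r|\le R.
\end{align*}
Thus \eqref{eq:drift} holds with $g_0(y)=1+2\pi h(0)+q(R)$ in place of $g(y)$. Either $g_0$ is bounded, or $g_0(y)\le2h(R)/R$ for large $y$. Since $dy/y$ is a constant multiple of $dR/R$, \eqref{eq:b2} shows that $\int_1^\infty dy/(yg_0(y))=\infty$ in either event. Finally take $g(y)=y^{-1}\int_y^{2y}g_0(s)\,ds$. This function is $C^1$ and nondecreasing, and it lies between $g_0(y)$ and $g_0(2y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Fix $\lambda\ge1$ and use the notation of Section \ref{S:zero}. The function
\[
V(y)=\int_1^y\frac{dr}{rg(r)}
\]
is nonnegative, tends to infinity, and satisfies $0<V'\le1$ and $V''(y)\le-V'(y)/y$. Let $N(t)=\int_0^tV'(Y)\,dM$. Lemma \ref{lem:Ito} and It\^o's formula give, for $t<\rho\wedge\tau$,
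\[
V(Y(t))\le V(Y(0))+N(t)+\int_0^tV'(Y)\Big[\int|b(u)|\,dx+2\pi\lambda-\frac1{2Y}\int\varphi^2\,dx\Big]ds.
\]
We have $\varphi^2\ge\sigma^2(u)-C$. By \eqref{eq:Y} we may apply Lemma \ref{lem:drift} with $v=u(s)$ and $y=Y(s)$, and the bracket is at most $20Yg(Y)+C\lambda$. The integrand is therefore at most $C\lambda$. With the constant $a=V(Y(0))+C\lambda T$,
\begin{equation}\label{eq:lower}
0\le V(Y(t))\le a+N(t),\qquad t<\rho\wedge\tau.
\end{equation}

It follows that $N$ and $\langle N\rangle$ are almost surely bounded on $[0,\rho\wedge\tau)$. To see this, stop $a+N$ at $\rho\wedge\tau_n$ or when it first reaches a level $L>a$. The result is a martingale with values in $[0,L]$. It reaches $L$ with probability at most $a/L$, and its expected quadratic variation is at most $L^2$. Now let $n\to\infty$ and then $L\to\infty$.

By \eqref{eq:lower}, $Y$ is almost surely bounded on $[0,\rho\wedge\tau)$, and so is $|u|_{L^1}$ by \eqref{eq:Y}. In particular $V'(Y)$ stays away from zero. Since
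\[
\langle N\rangle(t)=\int_0^tV'(Y)^2\int\varphi^2\,dx\,ds
\]
is bounded and $\sigma^2(u)\le\varphi^2+C$, the second term of $H$ is bounded as well. By \eqref{eq:rho}, $H$ is thus bounded on $[0,T\wedge\tau)$ with probability at least $1-CT\lambda^{-1/2}$. As $H$ does not depend on $\lambda$, we conclude by letting $\lambda\to\infty$.
\end{proof}

\section{The $L^\infty$ norm}\label{S:Linfty}

It remains to show that $u$ cannot explode while $H$ is bounded.

\begin{proposition}\label{prop:criterion}
If $b$ and $\sigma$ are locally Lipschitz and satisfy \eqref{eq:growth}, then
\[
\Pro\Big(\tau<\infty\ \text{ and }\ \sup_{t<\tau}H(t)<\infty\Big)=0.
\]
\end{proposition}

\begin{proof}
Fix $K>|u_0|_{L^1}$. It suffices to show that $F=\{\tau<\infty,\ \sup_{t<\tau}H(t)<K\}$ has probability zero. Define the stopping time
\[
\nu=\tau\wedge\inf\{t<\tau:H(t)\ge K\}.
\]
By \eqref{eq:kernel} there is a constant $C_0$ with $\int_0^\infty|G_\lambda(t)|_{L^\infty}dt\le C_0\lambda^{-1/2}$ for all $\lambda\ge1$. Put $\delta=1/(4C_0K)$, and for $n\ge1/\delta$ choose
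\[
\lambda=(\delta n)^2,\qquad z_n=Z_\lambda\big[\sigma(u)\one_{[0,\nu\wedge\tau_n]}\big].
\]
On $[0,\nu\wedge\tau_n]$ we have $|u|_{L^1}\le K$ and $|b(u)|\le Cn^2$. By \eqref{eq:mild}, on this interval,
\begin{align*}
|u-z_n|&\le|u_0|_{L^\infty}+\lambda\,|G_\lambda\star u|+|G_\lambda\star b(u)|\\
&\le|u_0|_{L^\infty}+C_0K\lambda^{1/2}+\frac{Cn^2}{\lambda}
=|u_0|_{L^\infty}+\frac n4+\frac C{\delta^2}.
\end{align*}
This is at most $n/2$ for all large $n$. On $F$ we have $\nu=\tau$ and $|u(\tau_n)|_{L^\infty}=n$, so $\sup|z_n|\ge n/2$ there. Markov's inequality and Lemma \ref{lem:damped} give, for all large $n$,
\begin{align*}
\Pro(F)&\le\frac{C}{n^8\,\delta n}\,\E\int_0^{\nu\wedge\tau_n}\int\sigma^8(u)\,dx\,dt\\
&=\frac C\delta\,\E\int_0^\nu\int\Big[\frac{\sigma^6(u)}{n^9}\one_{\{t\le\tau_n\}}\Big]\sigma^2(u)\,dx\,dt.
\end{align*}
By \eqref{eq:growth}, the factor in brackets is bounded uniformly in $n$. It tends to zero as $n\to\infty$ at each $(\omega,t,x)$ with $t<\nu$. Since $\E\int_0^\nu\int\sigma^2(u)\,dx\,dt\le K$, dominated convergence shows that $\Pro(F)=0$.
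\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:L1} for every integer $T$. It shows that $\sup_{t<\tau}H(t)<\infty$ almost surely on $\{\tau<\infty\}$. By Proposition \ref{prop:criterion}, $\Pro(\tau<\infty)=0$. The unique local mild solution is therefore global.
\end{proof}

\begin{remark}\label{rem:data}
The proof applies equally when $u_0$ is continuous, measurable with respect to the initial $\sigma$-field, and bounded by a deterministic constant. Restricting to the events $\{|u_0|_{L^\infty}\le j\}$, $j\in\mathbb N$, removes the bound. If $u_0$ is merely bounded and measurable in $x$, then $\tau>0$ and $u$ is continuous at positive times. One restarts at time $t_0$ on $\{\tau>t_0\}$ and lets $t_0\downarrow0$.
\end{remark}

\end{document}
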